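\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\cP}{\mathcal P}
\newcommand{\heat}{\mathsf h}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\ecap}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Quasicontinuity with finitely many values for $\BV$ maps on general metric measure spaces
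\footnote{{\it Keywords\,}: bounded variation, metric measure space, quasicontinuity, capacity, jump values, metric space-valued map.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the complete separable metric measure spaces on which every $\BV$ function has at most $N$ limit values at each point once a set of small capacity is removed. They are the spaces in which no $N+1$ disjoint sets of finite perimeter share a part of their perimeter; neither doubling nor a Poincar\'e inequality is assumed. On these spaces the same property holds for $\BV$ maps into every complete metric space, and a small modification of a real-valued $\BV$ function has at most $N$ limit values everywhere. We apply this to doubling spaces with a Poincar\'e inequality and to $\RCD(K,\infty)$ spaces.
\end{abstract}

\section{Introduction}

A Sobolev function becomes continuous when a suitable open set of small capacity is removed from its domain. For Newton-Sobolev functions this is known on every complete separable metric measure space, see~\cite{EP}. A function of bounded variation can jump across a set of positive capacity, so the most that one can ask is that it has few limit values at each remaining point.

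In Euclidean spaces, the upper and lower approximate limits of a $\BV$ function are semicontinuous outside sets of small capacity~\cite{CDLP}. Lahti and Shanmugalingam~\cite[Theorem~1.1]{LS} proved a finer result on complete spaces with a doubling measure and a $(1,1)$-Poincar\'e inequality. They associate with $u\in\BV(X)$ its jump values $u^1\le\ldots\le u^n$, where $n=\lfloor 1/\gamma\rfloor$ and $\gamma$ is the constant in Ambrosio's density estimate~\cite{A}. For every $\eps>0$ they find an open set $G$ with $\capa_1(G)<\eps$ such that
\begin{equation}\label{eq:LS}
\min_{l_2}|u^{l_1}(x_k)-u^{l_2}(x)|\to0\quad\text{for all }l_1,\text{ whenever }x_k\to x\text{ in }X\setminus G.
\end{equation}
Lahti used this to study fine continuity~\cite{L1} and the approximation of sets~\cite{L2}. Lahti and Nguyen~\cite{LN} showed that after a small modification of $u$, the upper and lower approximate limits are semicontinuous everywhere. For maps into \emph{proper} metric spaces, Caama\~no, Kline and Shanmugalingam~\cite{CKS} proved that there are boundedly many jump values outside a set of zero codimension $1$ Hausdorff measure. All of these results use doubling and the Poincar\'e inequality.

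In this paper we replace these two assumptions with a condition that is both necessary and sufficient, and we allow any complete target. From now on $(X,d)$ is complete and separable, $\mu$ is a Borel measure that is positive and finite on balls, and $N\in\N$. The remaining notation is explained in Section~\ref{sec:background}.

A map $v$ from a set $F\subset X$ into a metric space $Y$ is \emph{$N$-continuous} if for every $x\in F$ there are $y_1,\ldots,y_N\in Y$ such that
\[
\min_l d_Y(v(x_k),y_l)\to0\quad\text{whenever }x_k\to x\text{ in }F.
\]
For $N=1$ this is continuity. A measurable map $u\colon X\to Y$ is \emph{$N$-quasicontinuous} if it has a representative with the following property: for every $\eps>0$ there is an open set $G$ with $\capa_{\BV}(G)<\eps$ such that $u|_{X\setminus G}$ is $N$-continuous.

Measures $\sigma_0,\ldots,\sigma_N$ have \emph{no common part} if the only measure $\sigma$ with $\sigma\le\sigma_i$ for all $i$ is zero. We call $X$ \emph{$N$-sided} if the perimeter measures $P(E_0,\cdot),\ldots,P(E_N,\cdot)$ have no common part whenever $E_0,\ldots,E_N$ are pairwise disjoint and $\chi_{E_i}\in\BV(X)$. For $N=2$ and in the setting of~\cite{LS}, this is the two-sidedness property of~\cite{BPR}. Our main result is the following.

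\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $X$ is $N$-sided.
\item[\rm(2)] Every $u\in\BV(X)$ is $N$-quasicontinuous.
\item[\rm(3)] For every complete metric space $Y$, every $u\in\BV_{\loc}(X;Y)$ is $N$-quasicontinuous.
\item[\rm(4)] For every $u\in\BV(X)$ and $\eps>0$ there are an open set $G$ with $\capa_{\BV}(G)<\eps$ and a function $w\in\BV(X)$, $N$-continuous on all of $X$, such that $w=u$ a.e.\ in $X\setminus G$ and $\Vert w-u\Vert_{\BV(X)}<\eps$.
\end{enumerate}
\end{theorem}

The theorem is deduced from two statements about an individual map, Theorems~\ref{thm:map} and~\ref{thm:strong}, which hold on every $X$. Neither doubling nor the Poincar\'e inequality alone implies (1) (Example~\ref{ex:star}). In general $\capa_{\BV}$ cannot be replaced with $\capa_1$ (Example~\ref{ex:comb}), and (4) does not extend to all targets (Example~\ref{ex:triple}).

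In the setting of~\cite{LS} the two capacities are comparable, and the limit values can be identified. As in~\cite{CKS}, let $J_u(x)$ be the set of $y\in Y$ such that $u^{-1}(B(y,\delta))$ has positive upper density at $x$ for all $\delta>0$.

\begin{theorem}\label{thm:PI}
Suppose that $\mu$ is doubling and supports a $(1,1)$-Poincar\'e inequality. Then $X$ is $n$-sided. Let $N\le n$ be the least number for which $X$ is $N$-sided, and let $\eps>0$.
\begin{enumerate}
\item[\rm(a)] Let $Y$ be complete and $u\in\BV_{\loc}(X;Y)$. There is an open set $G$ with $\capa_1(G)<\eps$ such that for every $x\in X\setminus G$, the set $J_u(x)$ has between $1$ and $N$ points, $\dist(u,J_u(x))$ has approximate limit $0$ at $x$, and
\[
\dist(y_k,J_u(x))\to0\quad\text{whenever }x_k\to x\text{ in }X\setminus G\text{ and }y_k\in J_u(x_k).
\]
The number $N$ cannot be lowered, even for $Y=\R$.
\item[\rm(b)] Let $\nu$ be a finite Borel measure. There are an open set $G$ with $\capa_1(G)<\eps$ and functions $\omega_x$, $x\in X\setminus G$, with $\omega_x(r)\to0$ as $r\to0$, such that every $f\in\BV(X)$ with $\Vert Df\Vert\le\nu$ satisfies
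\[
\min_{l_2}|f^{l_1}(z)-f^{l_2}(x)|\le\omega_x(d(x,z))\quad\text{for all }x,z\in X\setminus G\text{ and all }l_1.
\]
\end{enumerate}
\end{theorem}

Part (a) extends~\eqref{eq:LS} to all complete targets, with the optimal number of values. Part (b) says that the exceptional set and the rate of convergence in~\eqref{eq:LS} depend on the function only through a measure dominating its variation.

Our second application includes infinite-dimensional spaces, such as a separable Hilbert space with a nondegenerate Gaussian measure.

\begin{theorem}\label{thm:RCD}
On every $\RCD(K,\infty)$ space, statements {\rm(2)--(4)} of Theorem~\ref{thm:main} hold with $N=2$ and with $\capa_1$ in place of $\capa_{\BV}$.
\end{theorem}

Statement (4) is modeled on the open problem in~\cite[Section~7]{LS}. That problem also requires each limit value of $w$, at every point, to be attained with positive upper density. We do not prove this additional property.

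\section{Background}\label{sec:background}

This section fixes the notation and collects the standard facts that we use. A \emph{cutoff} is a Lipschitz function $\zeta\colon X\to[0,1]$ with bounded support. We write $T_s(t):=\max\{-s,\min\{t,s\}\}$ and $\lip f(x):=\limsup_{z\to x}|f(z)-f(x)|/d(z,x)$. Since $X$ is complete and separable, finite Borel measures are inner regular with respect to compact sets. Finite or $\sigma$-finite measures $\sigma_0,\ldots,\sigma_N$ have no common part if and only if $X$ is a union of Borel sets $A_i$ with $\sigma_i(A_i)=0$; this is seen by taking densities with respect to $\sum_i\sigma_i$.

For an open set $\Omega$ and $u\in L^1(\Omega)$, let
\[
\Vert Du\Vert(\Omega):=\inf\Big\{\liminf_{i\to\infty}\int_\Omega\lip u_i\,d\mu:\ u_i\in\Lip_{\loc}(\Omega),\ u_i\to u\text{ in }L^1(\Omega)\Big\}.
\]
If this is finite, then $u\in\BV(\Omega)$, and $\Vert u\Vert_{\BV(\Omega)}:=\Vert u\Vert_{L^1(\Omega)}+\Vert Du\Vert(\Omega)$. We abbreviate $\Vert u\Vert_{\BV(X)}$ to $\Vert u\Vert_{\BV}$. We write $u\in\BV_{\loc}(X)$ if $u\in\BV(\Omega)$ for all bounded open $\Omega$. A set $E$ has locally finite perimeter if $\chi_E\in\BV_{\loc}(X)$, and then $P(E,\cdot):=\Vert D\chi_E\Vert$.

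The following facts hold in our generality, see~\cite{M,AD}. Using upper gradients in place of $\lip$ gives the same variation. The set function $\Vert Du\Vert$ extends to a Borel measure. On each open set it depends only on the restriction of $u$, and it is lower semicontinuous under $L^1$-convergence. The space $\BV(X)$ is complete. For Lipschitz $\Phi\colon\R\to\R$ and Lipschitz $\phi\colon X\to[0,1]$ we have, as measures,
\begin{gather}
\Vert D(u+v)\Vert\le\Vert Du\Vert+\Vert Dv\Vert,\qquad \Vert D\Phi(u)\Vert\le\Lip(\Phi)\Vert Du\Vert,\label{eq:basic}\\
\Vert D\max\{u,v\}\Vert+\Vert D\min\{u,v\}\Vert\le\Vert Du\Vert+\Vert Dv\Vert,\label{eq:lattice}\\
\Vert D(\phi u)\Vert\le\Vert Du\Vert+\Lip(\phi)|u|\,\mu.\label{eq:leibniz}
\end{gather}
We also have the coarea formula $\Vert Du\Vert(A)=\int_\R P(\{u>t\},A)\,dt$ for Borel sets $A$.

Let $O$ be open, $g\in\BV(O)$ and $\eta>0$, and let $\phi\colon X\to[0,1]$ be Lipschitz with $\supp\phi\subset O$. Taking $f$ far enough along an optimal sequence for $\Vert Dg\Vert(O)$, truncating, and using~\eqref{eq:leibniz}, we obtain $f\in\Lip_{\loc}(O)$ with
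\begin{equation}\label{eq:patch}
\Vert f\Vert_{L^\infty(O)}\le\Vert g\Vert_{L^\infty(O)},\qquad \Vert\phi(f-g)\Vert_{\BV}\le2\Vert Dg\Vert(O)+\eta.
\end{equation}

Let $Y$ be a complete metric space. Following~\cite{A90,BNP}, we write $u\in\BV_{\loc}(X;Y)$ if $u\colon X\to Y$ is measurable with separable range and there is a Borel measure $\nu$, finite on bounded sets, such that $\psi(u)\in\BV_{\loc}(X)$ and $\Vert D\psi(u)\Vert\le\nu$ for all bounded $1$-Lipschitz $\psi\colon Y\to\R$. This includes every $u\in\BV(X)$, with $Y=\R$. Passing to the closure of the range, we always assume that $Y$ is separable. By the coarea formula, $Y$ has a countable base $\mathcal B_u$ of balls whose preimages under $u$ have locally finite perimeter.

For measurable $E\subset X$, set
\[
\ecap(E):=\inf\{\Vert f\Vert_{\BV}:\ f\ge1\text{ a.e.\ in }E\}.
\]
This is countably subadditive, $\mu(E)\le\ecap(E)$, and $\ecap(\{|f|\ge t\})\le\Vert f\Vert_{\BV}/t$. The $\BV$-capacity of~\cite{HK} is $\capa_{\BV}(A):=\inf\{\ecap(G):G\supset A\text{ open}\}$. The capacity $\capa_1(A)$ is the infimum of $\Vert v\Vert_{L^1(X)}+\Vert g\Vert_{L^1(X)}$ over functions $v\ge1$ in a neighborhood of $A$ and upper gradients $g$ of $v$. By~\cite{AD}, $\capa_{\BV}\le\capa_1$.

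Let $A\subset X$ be measurable. We say that $u$ has \emph{at most $N$ limits at $x$ along $A$} if there are $y_1,\ldots,y_N\in Y$ with
\[
\esssup_{B(x,r)\cap A}\ \min_l d_Y(u,y_l)\to0\quad\text{as }r\to0.
\]
For $N=1$ we say that $u$ \emph{has a limit}. The condition holds trivially if $A$ is null near $x$. Define
\[
L(u,A,x):=\{y\in Y:\ \mu(A\cap B(x,r)\cap u^{-1}(B(y,r)))>0\text{ for all }r>0\}.
\]
The graph of $x\mapsto L(u,A,x)$ is the support of the image of $\mu|_A$ under $x\mapsto(x,u(x))$. Hence it is closed, and $u(x)\in L(u,A,x)$ for a.e.\ $x\in A$.

If $u$ has at most $N$ limits at $x$ along $A$, then $L(u,A,x)$ has at most $N$ points. Unless $A$ is null near $x$, this set is nonempty, its points can be used as the $y_l$, and
\begin{equation}\label{eq:usc}
\dist(z_k,L(u,A,x))\to0\quad\text{whenever }x_k\to x\text{ and }z_k\in L(u,A,x_k).
\end{equation}
Conversely, if $L(u,A,x)$ has at most $N$ points and $u$ takes values in a compact set a.e.\ in $A$ near $x$, then $u$ has at most $N$ limits at $x$ along $A$.

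A statement about $X\setminus G$, such as the existence of limits along $X\setminus G$, holds \emph{off small sets} if for every $\eps>0$ it holds for some measurable $G$ with $\ecap(G)<\eps$. All such statements below remain true when $G$ is enlarged, so countably many of them can be arranged at once.

\section{Capacity and mollification}

In this section we develop substitutes for the maximal function estimates and discrete convolutions of~\cite{LS}. The first two lemmas allow us to work with measurable exceptional sets. The proof of the first adapts the classical argument for strongly subadditive capacities.

\begin{lemma}\label{lem:open}
If $\ecap(E)<\eps$, then there is an open set $G$ with $\mu(E\setminus G)=0$ and $\capa_{\BV}(G)<\eps$.
\end{lemma}

\begin{proof}
Take $f\ge1$ a.e.\ in $E$ with $\Vert f\Vert_{\BV}<\eps$, and let $\eta>0$. By lower semicontinuity there is a decreasing sequence $0<\delta_j\le2^{-j}\eta$ such that
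\[
\Vert g-f\Vert_{L^1}\le2\delta_j\quad\Longrightarrow\quad\Vert Dg\Vert(X)\ge\Vert Df\Vert(X)-2^{-j}\eta.
\]
Choose locally Lipschitz $f_j$ with $\Vert f_j-f\Vert_{L^1}\le\delta_j$ and $\Vert Df_j\Vert(X)\le\Vert Df\Vert(X)+2^{-j}\eta$. Put $v_j:=\max\{f_1,\ldots,f_j\}$. The function $\min\{v_j,f_{j+1}\}$ lies between $\min\{f_j,f_{j+1}\}$ and $f_{j+1}$, so its $L^1$-distance from $f$ is at most $2\delta_j$. Thus~\eqref{eq:lattice} gives
\[
\Vert Dv_{j+1}\Vert(X)\le\Vert Dv_j\Vert(X)+2^{-j-1}\eta+2^{-j}\eta.
\]
The function $v:=\sup_jf_j$ is lower semicontinuous, $v\ge f$ a.e., $\Vert v-f\Vert_{L^1}\le\eta$, and $\Vert Dv\Vert(X)\le\Vert Df\Vert(X)+2\eta$. For small $\eta$ the set $G:=\{v>1-\eta\}$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:rep}
Suppose that, off small sets, $u$ has at most $N$ limits at every point of $X$. Then $u$ is $N$-quasicontinuous. If $u$ has at most $N$ limits along $X$ at every point, then $u$ has a representative that is $N$-continuous on $X$.
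\end{lemma}

\begin{proof}
By Lemma~\ref{lem:open}, and by taking unions of tails of a sequence, we find decreasing open sets $G_k$ with $\ecap(G_k)\to0$ such that $u$ has at most $N$ limits along $X\setminus G_k$ at every point. Let $F_k$ be the support of $\mu|_{X\setminus G_k}$. The open set $X\setminus F_k$ differs from $G_k$ by a null set, so it has the same capacity.

The sets $L(u,F_k,x)$ increase with $k$. They are nonempty for $x\in F_k$ and contain $u(x)$ for a.e.\ such $x$. After redefining $u$ on a null set, we thus have $u(x)\in L(u,F_k,x)$ for all $k$ and all $x\in F_k$. By~\eqref{eq:usc}, each $u|_{F_k}$ is $N$-continuous. For the second claim take $G_k=\emptyset$.
\end{proof}

The variation measure is local with respect to open sets. The next lemma says that it is almost local when a set of small capacity is ignored.

\begin{lemma}\label{lem:local}
Let $g\in\BV_{\loc}(X)$ be bounded, let $B$ be a ball, and let $\eta>0$. There is $\eps>0$ such that $\Vert Dg\Vert(V)<\eta$ whenever $V\subset B$ is open, $\ecap(G)<\eps$, and $g=0$ a.e.\ in $V\setminus G$.
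\end{lemma}

\begin{proof}
Multiplying by a cutoff, we may assume that $g\in\BV(X)$. Let $|g|\le M$. Take $0\le f\le1$ with $f=1$ in $G$ and $\Vert f\Vert_{\BV}<\eps$, and set
\[
h:=\max\{-M(1-f),\min\{g,M(1-f)\}\}.
\]
Then $h=0$ a.e.\ in $V$, and so by~\eqref{eq:lattice},
\[
\Vert Dh\Vert(X)=\Vert Dh\Vert(X\setminus V)\le\Vert Dg\Vert(X\setminus V)+2M\eps.
\]
Also $\Vert h-g\Vert_{L^1}\le M\eps$. By lower semicontinuity, $\Vert Dh\Vert(X)>\Vert Dg\Vert(X)-\eta/2$ once $\eps$ is small, depending only on $g$ and $\eta$. Hence $\Vert Dg\Vert(V)<\eta/2+2M\eps$.
\end{proof}

The following is a version of the mollification in~\cite[Corollary~3.6]{LS}. We use a Meyers--Serrin construction.

\begin{lemma}\label{lem:mollify}
Let $u\in\BV(X)$, let $U$ be open, and let $\eta>0$. There is $h\in\BV(X)$ with $\Vert h\Vert_{\BV}\le8\Vert Du\Vert(U)+\eta$ such that $u+h$ has a representative continuous in $U$, and such that, off small sets, $h$ has the limit $0$ at every point of $X\setminus U$.
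\end{lemma}

\begin{proof}
Let $\rho:=\min\{1,\dist(\cdot,X\setminus U)\}$. Take Lipschitz functions $\phi_j\ge0$, $j\ge0$, with $\sum_j\phi_j=\chi_U$ and $\supp\phi_j\subset\{2^{-j-1}\le\rho\le2^{-j+1}\}$. Each point belongs to at most four of the sets $O_j:=\{2^{-j-2}<\rho<2^{-j+2}\}$. By~\eqref{eq:patch} there are $f_j\in\Lip_{\loc}(O_j)$ such that $h_j:=\phi_j(f_j-u)$ satisfy
\[
\sum_j\Vert h_j\Vert_{\BV}\le8\Vert Du\Vert(U)+\eta.
\]
Let $h:=\sum_jh_j$. In $U$ we have $u+h=\sum_j\phi_jf_j$, and this sum is locally finite.

Given $\eps>0$, choose tails $t_i:=\sum_{j>j_i}h_j$ with $\Vert t_i\Vert_{\BV}<4^{-i}\eps$, $i\in\N$. The set $G:=\bigcup_i\{|t_i|>2^{-i}\}$ has $\ecap(G)<\eps$. Each function $h-t_i$ vanishes in a neighborhood of $X\setminus U$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:carrier}
Let $u\in\BV_{\loc}(X)$, and let $A$ be a Borel set with $\Vert Du\Vert(A)=0$. Then, off small sets, $u$ has a limit at every point of $A$.
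\end{lemma}

\begin{proof}
Using countably many cutoffs, we may assume that $u\in\BV(X)$. Apply Lemma~\ref{lem:mollify} in open sets $U_k\supset A$ of sufficiently small $\Vert Du\Vert$-measure. This gives $h_k$ with $\Vert h_k\Vert_{\BV}<4^{-k}\eps$ and $u+h_k$ continuous in $U_k$. The set $G:=\bigcup_k\{|h_k|>2^{-k}\}$ has $\ecap(G)<\eps$. At $x\in A$, the essential oscillation of $u$ along $X\setminus G$ is at most $2^{1-k}$ for every $k$, and hence zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: outside a set of small capacity}

In this section we prove the equivalence of (1), (2) and (3). We call a map $u\in\BV_{\loc}(X;Y)$ \emph{$N$-sided} if the measures $P(u^{-1}(O_i),\cdot)$ have no common part whenever $O_0,\ldots,O_N\subset Y$ are open sets with pairwise disjoint closures whose preimages have locally finite perimeter.

\begin{theorem}\label{thm:map}
A map $u\in\BV_{\loc}(X;Y)$ is $N$-quasicontinuous if and only if it is $N$-sided.
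\end{theorem}

We start with the corresponding statement for sets.

\begin{lemma}\label{lem:sets}
Let $E_0,\ldots,E_N$ be pairwise disjoint sets of locally finite perimeter. Their perimeter measures have no common part if and only if, off small sets,
\begin{equation}\label{eq:absent}
\text{every }x\in X\text{ has a neighborhood in which some }E_i\setminus G\text{ is null.}
\end{equation}
In that case, if $w_i\in\BV_{\loc}(X)$ are bounded and $w_i=0$ outside $E_i$, then $\Vert Dw_0\Vert,\ldots,\Vert Dw_N\Vert$ have no common part.
\end{lemma}

\begin{proof}
Suppose that $X=\bigcup_iA_i$ with $P(E_i,A_i)=0$. By Lemma~\ref{lem:carrier}, off small sets, each $\chi_{E_i}$ has a limit at every point of $A_i$. Near $x\in A_i$, either $E_i\setminus G$ is null or $X\setminus(E_i\cup G)$ is null. In the second case $E_j\setminus G$ is null near $x$ for $j\ne i$. This proves~\eqref{eq:absent}.

Now suppose that~\eqref{eq:absent} holds off small sets, and let $\sigma\le\Vert Dw_i\Vert$ for all $i$. Fix a ball $B$ and $\eta>0$. Let $V_i$ be the union of the open subsets of $B$ in which $E_i\setminus G$ is null. These sets cover $B$, and $w_i=0$ a.e.\ in $V_i\setminus G$ by separability. If $\ecap(G)$ is small enough, Lemma~\ref{lem:local} gives
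\[
\sigma(B)\le\sum_i\Vert Dw_i\Vert(V_i)\le(N+1)\eta.
\]
Thus $\sigma=0$. The choice $w_i=\chi_{E_i}$ gives the converse implication.
\end{proof}

Since $Y$ need not be locally compact, we must exclude that $u$ drifts in $Y$ without accumulating. We show that such drifting would produce infinitely many functions with disjoint supports, each using a fixed portion of a single finite measure.

\begin{proposition}\label{prop:tight}
Let $u\in\BV_{\loc}(X;Y)$ be $N$-sided. For every ball $B\subset X$ and $\eps>0$ there is a compact set $Z\subset Y$ with $\ecap(B\cap\{u\notin Z\})<\eps$.
\end{proposition}

\begin{proof}
Let $\{y_j\}$ be dense in $Y$, and put $d_k:=\dist(\cdot,\{y_1,\ldots,y_k\})$, so that $d_k\searrow0$ in $Y$. It is enough to prove that for every $\delta>0$,
\begin{equation}\label{eq:tight}
\ecap(B\cap\{d_k(u)>2\delta\})\to0\quad\text{as }k\to\infty.
\end{equation}
Indeed, we can then take $Z:=\bigcap_i\{d_{k_i}\le2^{-i}\}$ with $k_i$ large. This set is closed and totally bounded.

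Suppose that the decreasing sequence in~\eqref{eq:tight} stays above some $b>0$. Take a cutoff $\zeta$ with $\zeta=1$ in $B$, and set
\[
a_k:=\zeta\min\{(d_k(u)-\delta)_+,\delta\},\qquad \psi_{k,m}:=\min\{(d_k-\delta)_+,(\delta-d_m)_+\}.
\]
Then $\Vert a_k\Vert_{\BV}\ge\delta b$ and $\Vert a_k\Vert_{L^1}\to0$, so $\Vert Da_k\Vert(X)>\delta b/2$ for large $k$. Also $\zeta\psi_{k,m}(u)\to a_k$ in $L^1(X)$ as $m\to\infty$. By lower semicontinuity we can choose $k_1<k_2<\ldots$ so that, with $\psi_j:=\psi_{k_j,k_{j+1}}$ and $w_j:=\zeta\psi_j(u)$,
\begin{equation}\label{eq:lower}
\Vert Dw_j\Vert(X)>\delta b/2\quad\text{for all }j.
\end{equation}
The functions $\psi_j$ are $1$-Lipschitz with values in $[0,\delta]$. By~\eqref{eq:leibniz} there is a finite measure $\nu'$ with $\Vert Dw_j\Vert\le\nu'$ for all $j$. The sets $\{\psi_j>0\}=\{d_{k_{j+1}}<\delta<d_{k_j}\}$ are pairwise disjoint.

Let $I$ be a set of $N+1$ indices, and let $\sigma\le\Vert Dw_j\Vert$ for $j\in I$. For a.e.\ $t>0$, the sets $\{\psi_j>t\}$ have disjoint closures and their preimages have locally finite perimeter. The function $(w_j-t)_+$ vanishes outside $u^{-1}(\{\psi_j>t\})$. By Lemma~\ref{lem:sets} we can write $X=\bigcup_{j\in I}A_j$ with $\Vert D(w_j-t)_+\Vert(A_j)=0$. Therefore
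\[
\sigma(X)\le\sum_{j\in I}\Vert D\min\{w_j,t\}\Vert(X),
\]
which tends to $0$ with $t$ by the coarea formula. So no $N+1$ of the measures $\Vert Dw_j\Vert$ have a common part.

It follows that at $\nu'$-a.e.\ point at most $N$ of the densities $d\Vert Dw_j\Vert/d\nu'\le1$ are nonzero. Hence $\sum_j\Vert Dw_j\Vert(X)\le N\nu'(X)$, which contradicts~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Let $u$ be $N$-sided. Apply Proposition~\ref{prop:tight} to a sequence of balls exhausting $X$. Apply Lemma~\ref{lem:sets} to the preimages of each $(N+1)$-tuple from $\mathcal B_u$ with disjoint closures. We obtain a set $G$ of arbitrarily small capacity such that $u$ maps each bounded part of $X\setminus G$ into a compact set, and~\eqref{eq:absent} holds for all these tuples.

If $L(u,X\setminus G,x)$ contained $N+1$ points, we could separate them by such a tuple, contradicting~\eqref{eq:absent}. So $u$ has at most $N$ limits along $X\setminus G$ at every point, and Lemma~\ref{lem:rep} applies.

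Conversely, let $u|_{X\setminus G}$ be $N$-continuous with $G$ open, and let $O_0,\ldots,O_N$ have disjoint closures. For $x\notin G$, some $\overline{O_i}$ contains none of the points $y_1,\ldots,y_N$ associated with $x$. Then $u^{-1}(O_i)\setminus G$ misses a neighborhood of $x$. For $x\in G$ this is trivial. Thus~\eqref{eq:absent} holds for $E_i=u^{-1}(O_i)$, and $u$ is $N$-sided by Lemma~\ref{lem:sets}.
\end{proof}

\begin{proof}[Proof of the equivalence of {\rm(1)--(3)} in Theorem~\ref{thm:main}]
Assume (1). By intersecting with large balls of finite perimeter, which exist by the coarea formula, we see that the condition in (1) extends to sets of locally finite perimeter. So every map is $N$-sided, and (3) follows from Theorem~\ref{thm:map}. Clearly (3) implies (2). To get (1) from (2), apply Theorem~\ref{thm:map} to $u:=\sum_{i=0}^N(i+1)\chi_{E_i}$ and to short intervals $O_i$ centered at $i+1$.
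\end{proof}

\begin{example}\label{ex:star}
Glue segments $I_j$ of length $2^{-j}$, $j\in\N$, at a common end point $o$, and use the path metric and the length measure. On a ball $B\ni o$ of radius $r$, integration along each segment gives $\int_B|f-f(o)|\,d\mu\le2r\int_Bg\,d\mu$ for any upper gradient $g$ of $f$. All other balls are intervals. So the space supports a $(1,1)$-Poincar\'e inequality. Since $P(I_j,\cdot)=\delta_o$ for every $j$, it is not $N$-sided for any $N$.

Next let $\mathcal C$ be the ternary Cantor set. Equip $\{(t,t\theta):t\in[0,1],\ \theta\in\mathcal C\}$ with the Euclidean metric and with the image of the product of Lebesgue measure and the Cantor measure. This measure is doubling. The cone over a nonempty proper clopen subset of $\mathcal C$ has as its perimeter measure a positive multiple of the Dirac mass at the apex. So this space is not $N$-sided for any $N$ either.
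\end{example}

\begin{example}\label{ex:comb}
Let $X\subset\R^2$ consist of the base $[-1,1]\times\{0\}$ and the teeth $I_j:=\{2^{-j}\}\times(0,2^{-j}]$, $j\in\N$. Let $\mu$ be length on the base and $2^{-j}$ times length on $I_j$. The teeth are open in $X$, and $\Vert\chi_{I_j}\Vert_{\BV}\le2^{1-j}$. Removing all but finitely many of them leaves a finite tree with vertices of degree at most $3$, and $\BV$ functions have one-sided limits on its edges. Thus (2) holds with $N=3$, and $X$ is $3$-sided.

A function with an integrable upper gradient is continuous on the base and on each $\overline{I_j}$, and its supremum on the base is at most its Newton-Sobolev norm. Hence an open set $G$ with $\capa_1(G)<1$ contains neither the origin nor almost all of any tooth. If $\{a_j\}$ is dense in $[0,1]$, then $u:=\sum_ja_j\chi_{I_j}$ belongs to $\BV(X)$, and $L(u,X\setminus G,0)=[0,1]$ for every such $G$.
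\end{example}

\section{Proof of Theorem~\ref{thm:main}: strong quasicontinuity}

In Theorem~\ref{thm:main}, (4) implies (2) by Lemma~\ref{lem:rep}. The following result gives the converse and completes the proof.

\begin{theorem}\label{thm:strong}
Let $u\in\BV(X)$ be $N$-quasicontinuous, and let $\eps>0$. There are an open set $G$ with $\capa_{\BV}(G)<\eps$ and an $N$-continuous function $w\in\BV(X)$ such that $w=u$ a.e.\ in $X\setminus G$ and $\Vert w-u\Vert_{\BV}<\eps$.
\end{theorem}

We first assign to each point a partition of $X$ into at most $N$ pieces. We then construct $w$ so that it has a limit at each point along each of the pieces assigned to that point.

\begin{proof}
As $M\to\infty$, both $\Vert u-T_Mu\Vert_{\BV}$ and $\ecap(\{|u|>M\})$ tend to $0$. So we may assume that $u$ is bounded. Write $\sigma:=\Vert Du\Vert$.

\paragraph{Step 1: the partitions.}
Take decreasing open sets $G_m$ with $\ecap(G_m)\to0$ such that $u$ has at most $N$ limits along $X\setminus G_m$ at every point. The increasing union
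\[
\Lambda(x):=\bigcup_mL(u,X\setminus G_m,x)
\]
has at most $N$ points. Since the graph of each $L(u,X\setminus G_m,\cdot)$ is closed, $\{x:\Lambda(x)\cap I\ne\emptyset\}$ is an $F_\sigma$ set for every compact interval $I$.

By a \emph{pattern} we mean a family $\tau$, possibly empty, of at most $N-1$ disjoint nondegenerate compact intervals with rational end points. Let $S_\tau$ be the set of $x$ for which $\Lambda(x)$ misses these intervals and has at most one point in each component of the complement of their union. The countably many sets $S_\tau$ are Borel and cover $X$. Let $\tau_1,\tau_2,\ldots$ be a sequence in which every pattern occurs infinitely often.

Suppose that closed sets $\Sigma_j$, $j<k$, have been defined, and put $W_k:=X\setminus\bigcup_{j<k}\Sigma_j$. Choose a compact set $H_k\subset S_{\tau_k}\cap W_k$ with
\[
\sigma(S_{\tau_k}\cap W_k\setminus H_k)<1/k.
\]
Lemma~\ref{lem:mollify} with $U=X\setminus H_k$ gives $u_k\in\BV(X)$, continuous in $X\setminus H_k$, such that off small sets $u_k-u$ has the limit $0$ at every point of $H_k$. In each interval of $\tau_k$ choose a number $t$ for which $\{u_k>t\}$ has locally finite perimeter and $\sigma(\{u_k=t\}\setminus H_k)=0$; almost every $t$ will do.

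These numbers cut $\R$ into at most $N$ intervals, which we take to be open on the left and closed at each finite right end point. Let $\cP_k$ be the partition of $X$ into their preimages under $u_k$. Let $\Sigma_k$ be the union of $H_k$ and the chosen level sets $\{u_k=t\}$. Then $\Sigma_k$ is closed, $\sigma(\Sigma_k\setminus H_k)=0$, and $\chi_Q$ is locally constant in $X\setminus\Sigma_k$ for every $Q\in\cP_k$.

The sets $D_k:=\Sigma_k\cap W_k\supset H_k$ are pairwise disjoint. Moreover, $\sigma(S_{\tau_k}\setminus\bigcup_jH_j)<1/k$ for every $k$, and so
\begin{equation}\label{eq:exhaust}
\sigma\Big(X\setminus\bigcup_jH_j\Big)=0.
\end{equation}

Set $\cP(x):=\cP_k$ if $x\in D_k$, and $\cP(x):=\{X\}$ if $x\notin\bigcup_kD_k$. A function is \emph{adapted outside $G$} if it has a limit at $x$ along $Q\setminus G$ for every $x\in X$ and $Q\in\cP(x)$. It is \emph{adapted} if this holds with $G=\emptyset$, and \emph{quasiadapted} if it holds off small sets. Both classes contain the continuous functions and are closed under continuous operations on finitely many functions. Uniform limits of adapted functions are adapted. An adapted function has at most $N$ limits along $X$ at every point.

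The function $u$ is quasiadapted. At points outside $\bigcup_kH_k$ this follows from~\eqref{eq:exhaust} and Lemma~\ref{lem:carrier}. For the other points, let $G$ contain some $G_m$ and be such that, for all $k$, the function $u_k-u$ has the limit $0$ along $X\setminus G$ at every point of $H_k$. If $x\in H_k$ and $Q=u_k^{-1}(I)\in\cP_k$, then
\[
L(u,Q\setminus G,x)\subset\Lambda(x)\cap\overline I.
\]
The right-hand side has at most one point, because $x\in S_{\tau_k}$. As $u$ is bounded, it has a limit at $x$ along $Q\setminus G$.

\paragraph{Step 2: one approximation.}
Let $v\in\BV(X)$ be quasiadapted with $|v|\le M$, and let $\delta,\eta>0$. We claim that $v=g+v'+e$, where $g$ is adapted, $v'\in\BV(X)$ is quasiadapted, and
\begin{equation}\label{eq:step}
|g|\le3M,\qquad|v'|\le2\delta,\qquad\Vert e\Vert_{\BV}\le5\eta,\qquad\ecap(\{e\ne0\})\le5\eta/\delta.
\end{equation}

Since the sets $D_k$ are disjoint, there is a compact set $Z$ with $\Vert Dv\Vert(X\setminus Z)<\eta$ that meets $D_k$ only for $k\le k_0$, for some $k_0$. Fix a ball $B\supset Z$. Let $(s_i,\Omega_i)$, $i=1,\ldots,p$, list all pairs of the form
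\[
(c,X)\qquad\text{or}\qquad\Big(\sum_{Q\in\cP_k}c_Q\chi_Q,\ W_k\Big),\quad k\le k_0,
\]
with $c,c_Q\in\delta\mathbb Z\cap[-M,M]$. At each $x\in\Omega_i$, the function $s_i$ has a limit along every $Q\in\cP(x)$. Indeed, in the second case, either $x\in D_k$, or $x\notin\Sigma_k$ and $s_i$ is constant near $x$. Put also $s_0:=0$ and $\Omega_0:=X$, and define
\[
R_i:=v-s_i-T_\delta(v-s_i),\qquad i=0,\ldots,p.
\]
These functions belong to $\BV_{\loc}(X)$ and satisfy $|R_i|\le2M$.

Now take $G$ such that $v$ is adapted outside $G$. For $i\ge1$, let $O_i$ be the union of the open subsets of $\Omega_i\cap B$ in which $R_i=0$ a.e.\ outside $G$. These sets cover $Z$: at $x\in Z$, round the limits of $v$ along the sets $Q\setminus G$, $Q\in\cP(x)$, toward zero to multiples of $\delta$. This gives an index $i$ with $x\in\Omega_i$ and $|v-s_i|<\delta$ a.e.\ near $x$ outside $G$.

The functions $R_1,\ldots,R_p$ do not depend on $G$. So by Lemma~\ref{lem:local} we can choose $G$ so that $\Vert DR_i\Vert(O_i)<\eta/p$ for $i\ge1$. With $O_0:=X\setminus Z$, we also have $\Vert DR_0\Vert(O_0)<\eta$.

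As $Z$ is compact, there is a Lipschitz partition of unity $\phi_0,\ldots,\phi_p$ with $\supp\phi_i\subset O_i$. By~\eqref{eq:patch} we find $f_i\in\Lip_{\loc}(O_i)$ with $|f_i|\le2M$ such that $e_1:=\sum_i\phi_i(R_i-f_i)$ satisfies $\Vert e_1\Vert_{\BV}\le5\eta$. Then $v=g+v_1+e_1$, where
\[
g:=\sum_{i=0}^p\phi_i(s_i+f_i),\qquad v_1:=\sum_{i=0}^p\phi_iT_\delta(v-s_i).
\]
Since $\supp\phi_i\subset\Omega_i$, the function $g$ is adapted and $v_1$ is quasiadapted. Hence $e_1$ is quasiadapted as well. Also $|g|\le3M$, $|v_1|\le\delta$ and $v_1\in\BV(X)$. The functions $v':=v_1+T_\delta e_1$ and $e:=e_1-T_\delta e_1$ now satisfy~\eqref{eq:step}.

\paragraph{Step 3: iteration.}
Let $|u|\le M$ with $M>0$, and put $v^0:=u$. Applying Step~2 repeatedly, we write $v^{j-1}=g_j+v^j+e_j$, where $g_j$ is adapted, $v^j\in\BV(X)$ is quasiadapted, and
\[
|v^j|\le2^{-j}M,\qquad|g_j|\le3\cdot2^{1-j}M,\qquad\Vert e_j\Vert_{\BV}+\ecap(\{e_j\ne0\})<2^{-j}\eps.
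\]
The series $w:=\sum_jg_j$ converges uniformly, so $w$ is adapted. By Lemma~\ref{lem:rep} it has an $N$-continuous representative. Finally, $u-w=\sum_je_j$ a.e., so that $\Vert u-w\Vert_{\BV}<\eps$ and $\ecap(\{u\ne w\})<\eps$. Lemma~\ref{lem:open} provides the open set $G$.
\end{proof}

\section{Application to spaces with a Poincar\'e inequality}

In this section $\mu$ is doubling and supports a $(1,1)$-Poincar\'e inequality with dilation factor $\lambda\ge1$. The letter $C$ denotes constants depending only on the space. We use three known results.
\begin{itemize}
\item If $E$ has locally finite perimeter, then $P(E,\cdot)$ is concentrated on the set where $E$ has lower density at least $\gamma$~\cite[Theorem~5.4]{A}.
\item We have $\capa_1\le C\capa_{\BV}$~\cite[Theorem~4.3]{HK}.
\item For $G_0\subset X$ and $\eta>0$ there is an open set $G\supset G_0$ with $\capa_1(G)\le C\capa_1(G_0)+\eta$ such that $G_0$ has density zero at every point of $X\setminus G$~\cite[Lemma~3.5]{L2}.
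\end{itemize}
Let $f$ be real-valued. Suppose that $J_f(x)$ has between $1$ and $n$ points and that $\dist(f,J_f(x))$ has approximate limit $0$ at $x$. Then the numbers $f^1(x),\ldots,f^n(x)$ of~\cite{LS} are, by their definition, the points of $J_f(x)$ in increasing order, with the largest one repeated if necessary.

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
At any point, at most $n$ disjoint sets can have lower density at least $\gamma$. So $X$ is $n$-sided.

(a) For $O\in\mathcal B_u$, let $A_O$ be the Borel set of points where $u^{-1}(O)$ has density zero. Then $P(u^{-1}(O),A_O)=0$. By Theorem~\ref{thm:main} and Lemmas~\ref{lem:carrier} and~\ref{lem:open}, there is an open set $G_0$ of arbitrarily small $1$-capacity such that, along $X\setminus G_0$, the map $u$ has at most $N$ limits everywhere and each $\chi_{u^{-1}(O)}$ has a limit at every point of $A_O$. Take an open set $G\supset G_0$ with $\capa_1(G)<\eps$ outside which $G_0$ has density zero. We show that
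\[
J_u(x)=L(u,X\setminus G_0,x)\quad\text{for all }x\in X\setminus G.
\]
The inclusion $\subset$ holds because $G_0$ has density zero at $x$. If $y\notin J_u(x)$, then $x\in A_O$ for some $O\in\mathcal B_u$ containing $y$. The set $X\setminus(G_0\cup u^{-1}(O))$ has density one at $x$, so the limit of $\chi_{u^{-1}(O)}$ along $X\setminus G_0$ must be $0$. Hence $y\notin L(u,X\setminus G_0,x)$.

The assertions about $J_u$ now follow from the properties of $L$ in Section~\ref{sec:background}, in particular from~\eqref{eq:usc}. Suppose that they hold with $N'$ in place of $N$ for all $u\in\BV(X)$. Since $u(x)\in J_u(x)$ a.e., Lemma~\ref{lem:rep} shows that every such $u$ is $N'$-quasicontinuous. Thus $X$ is $N'$-sided, and $N'\ge N$.

(b) Let $\{f_j\}$ be $L^1$-dense in $\{f\in\BV(X):\Vert Df\Vert\le\nu\}$. Fix a ball $B_0$ and set $u:=(f_j-(f_j)_{B_0})_{j\in\N}$, where $f_B$ denotes the mean over $B$. Let $B=B(x,r)$. The usual telescoping argument with the Poincar\'e inequality gives, for a.e.\ $z\in B$ and all $j$,
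\[
|f_j(z)-(f_j)_B|\le C\sum_{k=0}^\infty2^{-k}r\,\frac{\nu(B(z,2^{1-k}\lambda r))}{\mu(B(z,2^{1-k}\lambda r))}.
\]
The right-hand side does not depend on $j$. By Fubini's theorem and doubling,
\begin{equation}\label{eq:supPI}
\int_B\sup_j|f_j-(f_j)_B|\,d\mu\le Cr\,\nu(B(x,3\lambda r)).
\end{equation}
Taking $B\supset B_0$, we see that $u\in\ell^\infty$ a.e.

Applying~\eqref{eq:supPI} to boundedly overlapping coverings by balls of radius $r\to0$, we see that $u$ is an a.e.\ limit in $\ell^\infty$ of countably-valued measurable maps. So $u$ has a measurable representative with separable range. For bounded $1$-Lipschitz $\psi\colon\ell^\infty\to\R$, \eqref{eq:supPI} gives
\[
\int_B|\psi(u)-\psi(u)_B|\,d\mu\le Cr\,\nu(B(x,3\lambda r))
\]
for all balls. This implies $\Vert D\psi(u)\Vert\le C\nu$ by~\cite[Theorem~3.8]{M}. Thus $u\in\BV_{\loc}(X;\ell^\infty)$.

Take $G$ from (a), and for $x\notin G$ let
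\[
\omega_x(r):=\sup\{\dist(y,J_u(x)):\ y\in J_u(z),\ z\notin G,\ d(x,z)\le r\}\in[0,\infty].
\]
Then $\omega_x(r)\to0$ as $r\to0$. If $f\in\BV(X)$ and $\Vert Df\Vert\le\nu$, choose $f_{j_k}\to f$ in $L^1(X)$ and a.e. Then $f=\psi(u)$ a.e., where $\psi(y):=\limsup_ky_{j_k}+f_{B_0}$ is $1$-Lipschitz on $\ell^\infty$. For $x\notin G$ it follows from (a) that $J_f(x)=\psi(J_u(x))$ and that $\dist(f,J_f(x))$ has approximate limit $0$ at $x$. Hence $\{f^1(x),\ldots,f^n(x)\}=\psi(J_u(x))$, and the claim follows.
\end{proof}

\begin{example}\label{ex:triple}
The plane is $2$-sided, but (4) fails there for the discrete target $Y=\{1,2,3\}$. Let $u=i$ in the $i$th of three equal sectors with vertex at the origin. Suppose that $w\colon\R^2\to Y$ equals $u$ a.e.\ outside a set $G_0$ of small capacity. Take an open set $G$ of small capacity outside which $G_0$ has density zero.

The one-dimensional Hausdorff content of $G$ is small, see~\cite[Remark~4.1]{LS}. So some circle centered at the origin, with radius in $(1,2)$, misses $G$. The closure of $\{w=i\}$ contains the $i$th closed arc of this circle, and the three closures cover the disk. By the Knaster--Kuratowski--Mazurkiewicz lemma they have a common point. Thus $w$ is not $2$-continuous.
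\end{example}

\section{Application to $\RCD(K,\infty)$ spaces}

Let $X$ be an $\RCD(K,\infty)$ space, $K\in\R$. We use the following facts about its heat flow $\heat_t$, see~\cite{AGS,AGMR} and the summary in~\cite[Section~1]{BG}. It is a symmetric, strongly continuous semigroup on $L^1(X)$. It has the form $\heat_tf(x)=\int f\,dp_{t,x}$, with probability measures $p_{t,x}\ll\mu$ that converge weakly to $\delta_x$ as $t\to0$. If $f$ is bounded, then $\heat_tf$ is Lipschitz.

If $f$ is Lipschitz with bounded support, then $\lip\heat_tf\le e^{-Kt}\heat_t(\lip f)$, see~\cite{S,GH}. Every $f\in\BV(X)$ is an $L^1$-limit of such functions $f_i$ for which $(\lip f_i)\mu\to\Vert Df\Vert$ against bounded continuous functions, see~\cite[Section~1.3]{BG}. By lower semicontinuity and symmetry, this yields the known estimate
\begin{equation}\label{eq:BE}
\int_X\psi\,d\Vert D\heat_tf\Vert\le e^{-Kt}\int_X\heat_t\psi\,d\Vert Df\Vert
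\end{equation}
for bounded continuous $\psi\ge0$.

In Wiener spaces the next lemma is due to Ambrosio and Figalli~\cite[Proposition~4.3]{AF}, and we adapt their semigroup approach. Weak limits of this kind on $\RCD(K,\infty)$ spaces were considered in~\cite{BCM}.

\begin{lemma}\label{lem:half}
If $\chi_E\in\BV(X)$, then $\heat_t\chi_E\to1/2$ weakly in $L^2(P(E,\cdot))$ as $t\to0$.
\end{lemma}

\begin{proof}
Write $a_t:=\heat_t\chi_E$ and $\sigma:=P(E,\cdot)$. Let $\phi\ge0$ be bounded and Lipschitz, and let $\Phi(s)$ be either $s^2/2$ or $s-s^2/2$. Then $\Phi(a_t)\to\chi_E/2$ in $L^1(X)$. Since $a_t$ is continuous, we can apply~\eqref{eq:basic} in the open sets $\{s<a_t<s+\delta\}$ and obtain $\Vert D\Phi(a_t)\Vert\le\Phi'(a_t)\Vert Da_t\Vert$. Lower semicontinuity and~\eqref{eq:BE} give
\[
\frac12\int_X\phi\,d\sigma\le\liminf_{t\to0}\int_X\phi\,\Phi'(a_t)\,d\Vert Da_t\Vert\le\liminf_{t\to0}\int_X\heat_t\big(\phi\,\Phi'(a_t)\big)\,d\sigma.
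\]
As $\Phi'$ is affine, $\heat_t(\phi\,\Phi'(a_t))(x)$ differs from $\phi(x)\Phi'(a_{2t}(x))$ by at most $\int|\phi-\phi(x)|\,dp_{t,x}$. This tends to $0$ pointwise and boundedly. So both $\int\phi\,a_{2t}\,d\sigma$ and $\int\phi\,(1-a_{2t})\,d\sigma$ have lower limit at least $\frac12\int\phi\,d\sigma$. Their sum is $\int\phi\,d\sigma$, so both converge to $\frac12\int\phi\,d\sigma$. The lemma follows by the density of Lipschitz functions in $L^2(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $\chi_E\in\BV(X)$ and $\eta>0$. There is a locally Lipschitz function $v\ge0$ with
\[
\int_X(v+\lip v)\,d\mu<\Vert\chi_E\Vert_{\BV}+\eta\qquad\text{and}\qquad\ecap(E\cap\{v<1\})<\eta.
\]
\end{lemma}

\begin{proof}
Let $\sigma:=P(E,\cdot)$. By Lemma~\ref{lem:half} and Mazur's lemma, there are convex combinations $f_j$ of the functions $\heat_t\chi_E$, $t<1/j$, with $f_j\to1/2$ in $L^2(\sigma)$. They are Lipschitz, $f_j\to\chi_E$ in $L^1(X)$, and $\Vert Df_j\Vert(X)\to\sigma(X)$ by~\eqref{eq:BE} and lower semicontinuity.

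Let $0<s<1$. By the coarea formula, $\Vert Df_j\Vert(X)$ is the sum of the variations of $\min\{f_j,s\}$ and $(f_j-s)_+$. Their lower limits are at least $s\sigma(X)$ and $(1-s)\sigma(X)$. Therefore $g_j^s:=\min\{f_j/s,1\}$ satisfies
\[
g_j^s\to\chi_E\text{ in }L^1(X),\qquad\Vert Dg_j^s\Vert(X)\to\sigma(X).
\]
Put $m_j:=\min\{g_j^{1/3},\chi_E\}$. By~\eqref{eq:lattice} and lower semicontinuity, $\Vert Dm_j\Vert(X)\to\sigma(X)$. In the open set $O_j:=\{f_j>1/3\}$ we have $m_j=\chi_E$, and $\sigma(X\setminus O_j)\to0$. Hence also $\Vert Dm_j\Vert(X\setminus O_j)\to0$, and so $\Vert\chi_E-m_j\Vert_{\BV}\to0$. Since $\chi_E-m_j\ge1/4$ in $E\cap\{f_j<1/4\}$, the capacity $\ecap$ of this set tends to $0$.

Fix a large $j$ and write $g:=g_j^{1/8}$. Take a Lipschitz function $0\le\phi\le1$ with $\phi=1$ in $\{f_j\ge1/4\}$ and $\phi=0$ in $\{f_j\le1/8\}$. Let $0\le h_i\le1$ be an optimal sequence for $\Vert Dg\Vert(X)$, and set $v:=\phi+(1-\phi)h_i$. Then $v=1$ in $\{f_j\ge1/4\}$. Since $g=1$ on $\supp\phi$,
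\[
|v-g|\le|h_i-g|\qquad\text{and}\qquad\lip v\le\lip h_i+\Lip(\phi)|h_i-g|.
\]
Taking $i$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RCD}]
Let $E_0,E_1,E_2$ be pairwise disjoint with $\chi_{E_i}\in\BV(X)$, and let $\sigma\le P(E_i,\cdot)$ for all $i$. Since $\sum_i\heat_t\chi_{E_i}\le1$ everywhere, Lemma~\ref{lem:half} gives $\frac32\sigma(X)\le\sigma(X)$. So $X$ is $2$-sided. By Theorem~\ref{thm:main}, it remains to show that $\capa_1(G)\le\ecap(G)$ for open $G$.

By the coarea formula, any set $A$ with $\ecap(A)<b$ is contained, up to a null set, in a set $E$ with $\Vert\chi_E\Vert_{\BV}<b$. Let $\ecap(G)<b$. Apply Lemma~\ref{lem:outer} to such a set $E_1\supset G$ to get $v_1$, then to a set $E_2\supset E_1\cap\{v_1<1\}$ to get $v_2$, and so on. If the errors are chosen small enough and summable, we obtain
\[
\sum_i\int_X(v_i+\lip v_i)\,d\mu<b\qquad\text{and}\qquad v:=\min\Big\{1,\sum_iv_i\Big\}=1\ \text{ a.e.\ in }G.
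\]
The function $g:=\sum_i\lip v_i$ is an upper gradient of $v$.

Let $A:=G\cap\{v<1\}$, which is a Borel null set. Consider a nonconstant curve, parametrized by arc length, along which $g+\infty\chi_A$ has finite integral. On this curve $v$ is continuous, and $v=1$ at almost every time that the curve spends in the open set $G$. So $v=1$ at all these times. It follows that $g+\infty\chi_A$ is an upper gradient of $\max\{v,\chi_G\}$. Hence $\capa_1(G)<b$.
\end{proof}

\end{document}
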